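\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{yorkthm}{Theorem \ref{thm:york}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sphere}{\mathbb{S}^{n-1}}
\newcommand{\hor}{\mathfrak{B}}
\newcommand{\ES}{(M^{n},g,N,\Phi)}
\newcommand{\RN}{Reissner-Nordstr\"om }

\begin{document}
\title[Black holes in a spherical cavity]{Uniqueness of static black holes\\ in a spherical cavity}
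\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cederbaum and Galloway \cite{CG2} proved uniqueness of photon spheres by gluing model pieces to the boundary of a static spacetime, doubling, and applying the positive mass theorem after a conformal change. We carry this strategy over to the Dirichlet problem for black holes in a box. We show that a compact static electro-vacuum region, bounded by non-degenerate horizons and by an intrinsically round equipotential wall whose mean curvature is positive somewhere, is a Euclidean ball or a spherically symmetric piece of a sub-extremal \RN manifold. This holds in all dimensions $n\geq3$, with no assumption on the topology or on the number of horizons.

It follows that hot flat space and York's two Schwarzschild black holes are the only static, mean convex, Ricci-flat fillings of a product $\mathbb{S}^{1}\times\sphere$.
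\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In $n+1\geq4$ dimensions, the \RN spacetime with mass parameter $m$ and charge parameter $Q$ has metric
\begin{align}\label{RN}
\mathfrak{g}=-f\,dt^{2}+f^{-1}dr^{2}+r^{2}\,\Omega,\qquad f=1-\frac{2m}{r^{n-2}}+\frac{Q^{2}}{r^{2(n-2)}},
\end{align}
and electric potential $Qr^{2-n}$, where $\Omega$ is the unit round metric on $\sphere$. In the sub-extremal case $m>|Q|$, there is a non-degenerate horizon at the radius $r_{+}$ given by $r_{+}^{n-2}=m+\sqrt{m^{2}-Q^{2}}$. For $\rho>r_{+}$, the region $\{r_{+}\leq r\leq\rho\}$ describes a black hole at the center of a spherical cavity. The wall $\{r=\rho\}$ of the cavity is intrinsically round, and the lapse function and the electric potential are constant along it.

These three properties of the wall are the boundary conditions of black hole thermodynamics in a box. York \cite{York} used them to define the canonical ensemble in vacuum, and Braden, Brown, Whiting, and York \cite{BBWY} used them to define the grand canonical ensemble with charge. Both papers restrict attention to spherically symmetric interiors. Akbar and Gibbons \cite{AG} count the solutions of the vacuum Dirichlet problem in all dimensions within a class of cohomogeneity one metrics, and Headrick and Wiseman \cite{HeWi} study the Ricci flow between the symmetric solutions. One is led to ask whether the same boundary conditions admit other static solutions, such as a distorted or off-center black hole, a horizon of different topology, or several black holes held in equilibrium by the wall.

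As far as we are aware, this question has been open even in vacuum with $n=3$ and a connected horizon. The classical uniqueness theorems \cite{Israel,BM,MuA,GIS,CT} require an asymptotically flat end, and the interior of a cavity is not known to extend to one. The same requirement appears in the uniqueness theorems for photon spheres and equipotential photon surfaces \cite{CG1,CG2,CG3,BCC}, and in the work of Harvie and Wang \cite{HaWa} on static extensions of round spheres of constant mean curvature. Anderson \cite{Anderson} studies the extension of boundary symmetries into a compact Einstein manifold when they also preserve the mean curvature. For a cavity, however, nothing is prescribed about the mean curvature of the wall, its traceless second fundamental form, or the normal derivatives of the two potentials.

We will show that there are no other solutions, subject to a sign condition at a single point of the wall. Our strategy comes from Cederbaum and Galloway \cite{CG1,CG2}. They attach a model piece to each boundary component that is not a horizon, double across the horizons, and then use a conformal change and the rigidity case of the positive mass theorem, as in \cite{BM,MuA}. On a photon sphere all Cauchy data are constant, so a \RN neck fits exactly. On the wall of a cavity no \RN piece is known to fit. We therefore double first and attach a Euclidean ball to one copy of the wall. In the model case, this ball is the conformal image of the missing exterior. We then solve for a conformal factor that absorbs the mismatch, and attach a quasi-spherical end \cite{Bartnik,ST} to the other copy of the wall. The main new ingredient is an identity, \eqref{eq:key} below, which shows that the mass of the result cannot be positive.

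The auxiliary functions in our proof are built from the conformal factors of Masood-ul-Alam \cite{MuA}. Doubling and harmonic conformal factors were used by Bray \cite{Bray} to bound mass by capacity, and were combined with the theorem of Shi and Tam \cite{ST} by Mantoulidis, Miao, and Tam \cite{MMT} to compare capacity with Brown-York mass. These are the closest precedents we know for Steps 2 to 4 below.

Section \ref{sec:setup} defines spherical cavities, derives their basic properties, and states the results we quote. Section \ref{sec:proof} contains the proof of our main result:

\begin{mainthm}
Let $\ES$, $n\geq3$, be a spherical cavity of radius $\rho$ with wall $\Sigma$ and (possibly empty or disconnected) horizon $\hor$. Suppose that the mean curvature of $\Sigma$ is positive at some point. If $\hor=\emptyset$, then $(M^{n},g)$ is a Euclidean ball and $N$, $\Phi$ are constant. Otherwise, there are $m>|Q|$ with $r_{+}<\rho$ such that $(M^{n},g)$ is isometric to the region $\{r_{+}\leq r\leq\rho\}$ in a time slice of \eqref{RN}, with $N=\alpha\sqrt{f}$ and $\Phi=\alpha Qr^{2-n}+\mathrm{const.}$ for some $\alpha>0$. In particular, a cavity contains at most one black hole, and this black hole is round and centered.
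\end{mainthm}

\begin{remark}
The components of the horizon may a priori carry charges of either sign and lie at different electric potentials. Sub-extremality is part of the conclusion. Nothing is assumed about the spacetime beyond the wall.
\end{remark}

\begin{remark}
The theorem fails without the sign condition, and it fails if degenerate horizons are admitted. Examples are given in Appendix \ref{app:sharp}.
\end{remark}

In Section \ref{sec:york}, we deduce that York's list of static saddle points is complete. Write $\mathbb{S}^{1}_{\beta}$ for the circle of length $\beta$ and $\sphere_{\rho}$ for the round sphere of radius $\rho$, and set
\begin{align}\label{def:betastar}
\beta_{*}:=\frac{4\pi\rho}{\sqrt{n(n-2)}}\left(\frac{2}{n}\right)^{\frac{1}{n-2}}.
\end{align}

\begin{yorkthm}
Every static Ricci-flat filling of $\mathbb{S}^{1}_{\beta}\times\sphere_{\rho}$ whose boundary has positive mean curvature at some point is hot flat space or a region of a Riemannian Schwarzschild manifold bounded by a level set of $r$. There are exactly three such fillings if $\beta<\beta_{*}$, two if $\beta=\beta_{*}$, and one if $\beta>\beta_{*}$.
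\end{yorkthm}

\section{Setup and definitions}\label{sec:setup}
Let $n\geq3$. By an \emph{electrostatic system} $\ES$ we mean a compact, connected, oriented Riemannian manifold $(M^{n},g)$ with boundary, together with a \emph{lapse} $N$ that is positive in the interior and an \emph{electric potential} $\Phi$. We require $g$, $N$, $\Phi$, and the \emph{electric field} $E:=N^{-1}\grad\Phi$ to be smooth up to the boundary. The system is \emph{electro-vacuum} if
\begin{align}\label{eq:EM1}
\diver E&=0,\\\label{eq:EM2}
\triangle N&=N|E|^{2},\\\label{eq:EM3}
N\Ric&=\nabla^{2}N+\frac{N}{n-2}\left(|E|^{2}g-(n-1)\,E^{\flat}\otimes E^{\flat}\right).
\end{align}
These are the Einstein-Maxwell equations for the metric $-N^{2}dt^{2}+g$ and a purely electric field, in the units of \eqref{RN}. Taking the trace of \eqref{eq:EM3} gives the scalar curvature $\Scal=\frac{n-1}{n-2}|E|^{2}$. Up to a constant factor, the conformal Laplacian of $g$ is thus
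\begin{align}\label{def:L}
L:=-\triangle+\tfrac{1}{4}|E|^{2}.
\end{align}

On the boundary of a manifold, $\nu$ denotes the outward unit normal, $h(X,Y)=g(\nabla_{X}\nu,Y)$ the second fundamental form, $H$ its trace, and $\mathring{h}$ its traceless part. The boundary of the Euclidean unit ball has $H=n-1$. Integrals are taken with respect to the induced measures. For $v>0$, the metric $\widehat{g}=v^{4/(n-2)}g$ satisfies
\begin{align}\label{eq:conformal}
\widehat{\Scal}=\frac{4(n-1)}{n-2}\,v^{-\frac{n+2}{n-2}}\,Lv,\qquad
\frac{\widehat{H}}{n-1}=v^{-\frac{n}{n-2}}\left(\frac{Hv}{n-1}+\frac{2\,\nu(v)}{n-2}\right).
\end{align}

\subsection{Definition of spherical cavities}
\begin{definition}[Spherical cavity]\label{def:cavity}
An electro-vacuum electrostatic system $\ES$ is a \emph{spherical cavity} of radius $\rho$ if $\partial M$ is the disjoint union of a component $\Sigma$, the \emph{wall}, and a possibly empty union of components $\hor$, the \emph{horizon}, such that
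\begin{enumerate}
\item $\Sigma$ with its induced metric is isometric to $\sphere_{\rho}$,
\item $N$ is a positive constant on $\Sigma$ and $\Phi$ is constant on $\Sigma$,
\item $N=0$ on $\hor$.
\end{enumerate}
\end{definition}

The equations are preserved by constant rescalings of $g$ and by the substitution $(N,\Phi)\mapsto(\alpha N,\alpha\Phi+\mathrm{const.})$ with $\alpha>0$. Until the end of Section~\ref{sec:proof}, we therefore normalize so that
\begin{align}\label{eq:normal}
\rho=1,\qquad N|_{\Sigma}=1,\qquad\Phi|_{\Sigma}=0.
\end{align}

\subsection{Properties of spherical cavities}
We begin with a version of the maximum principle argument familiar from the asymptotically flat case \cite{MuA,CG2}.

\begin{lemma}\label{lem:max}
If $\hor=\emptyset$, then $N\equiv1$, $\Phi\equiv0$, and $\Ric=0$. If $\hor\neq\emptyset$, then $\hor$ is totally geodesic, $\nu(N)<0$ and $d\Phi=0$ on $\hor$, and
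\begin{align}\label{eq:max}
N+|\Phi|<1\ \text{ on }M\setminus\Sigma,\qquad\nu(N)>|\nu(\Phi)|\ \text{ on }\Sigma.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:EM1} and \eqref{eq:EM2}, we have $\triangle\Phi=E(N)$ and $\triangle N=E(\Phi)$. Hence
\begin{align}\label{eq:drift}
\triangle(N\pm\Phi)=\pm E(N\pm\Phi).
\end{align}
If $\hor=\emptyset$, the maximum principle gives $N\pm\Phi\equiv1$, and \eqref{eq:EM3} gives $\Ric=0$.

Suppose $\hor\neq\emptyset$. Hopf's lemma applied to \eqref{eq:EM2} shows that $\nu(N)<0$ on $\hor$. On $\hor$ we also have $\grad\Phi=NE=0$ and, by \eqref{eq:EM3}, $\nabla^{2}N=0$. Thus $\hor$ is totally geodesic and $\nu(N\pm\Phi)<0$ there. In particular, $N\pm\Phi$ is not constant and has no maximum on $\hor$. The strong maximum principle and Hopf's lemma for \eqref{eq:drift} now yield \eqref{eq:max}.
\end{proof}

By Lemma \ref{lem:max}, we may define functions on $\Sigma$ by
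\begin{align}\label{def:xz}
\begin{aligned}
x&:=\frac{H}{n-1},&\qquad\eta&:=\frac{\sqrt{\nu(N)^{2}-\nu(\Phi)^{2}}}{n-2},\\
z&:=x+\frac{\nu(N)}{n-2},&e&:=\frac{|\mathring{h}|^{2}}{(n-1)(n-2)}.
\end{aligned}
\end{align}
None of them is assumed to be constant. They are related by the Gauss equation.

\begin{Prop}\label{prop:gauss}
On the wall of a spherical cavity,
\begin{align}\label{eq:gauss}
z^{2}-\eta^{2}=1+e.
\end{align}
If $z>0$ at one point, which is the case if $H>0$ at one point, then $z\geq1$ and $\xi:=z-\eta>0$ on all of $\Sigma$.
\end{Prop}

\begin{proof}
Along $\Sigma$, the field $E=\nu(\Phi)\nu$ is normal and $N$ is constant. Therefore $\nabla^{2}N(\nu,\nu)=\triangle N-H\nu(N)$, and \eqref{eq:EM2}, \eqref{eq:EM3} give
\begin{align}\label{eq:ricnn}
N\Ric(\nu,\nu)=-H\nu(N).
\end{align}
The contracted Gauss equation $\Scal_{\Sigma}=\Scal-2\Ric(\nu,\nu)+H^{2}-|h|^{2}$ becomes
\begin{align*}
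(n-1)(n-2)=\frac{n-1}{n-2}\,\nu(\Phi)^{2}+2H\nu(N)+\frac{n-2}{n-1}H^{2}-|\mathring{h}|^{2}.
\end{align*}
Division by $(n-1)(n-2)$ gives \eqref{eq:gauss}. Thus $|z|\geq\sqrt{1+\eta^{2}}$, and $z$ has one sign on the connected manifold $\Sigma$. Finally, $z\geq x$ because $\nu(N)\geq0$.
\end{proof}

Now suppose $\hor\neq\emptyset$. We introduce Masood-ul-Alam's functions $u_{\pm}$, here normalized at the wall instead of at infinity, and two combinations of them:
\begin{align}\label{def:UV}
u_{\pm}:=\sqrt{(1\pm N)^{2}-\Phi^{2}},\qquad U:=\frac{u_{+}+u_{-}}{2},\qquad V:=\frac{u_{+}-u_{-}}{u_{+}+u_{-}}.
\end{align}
In vacuum, $U=1$ and $V=N$.

\begin{lemma}\label{lem:UV}
The functions $u_{\pm}$, $U$, $V$ are smooth on $M$, with $U>0$ on $M$ and $0<V<1$ in the interior. In the interior,
\begin{align}\label{eq:Lu}
\frac{Lu_{\pm}}{u_{\pm}}=\frac{1}{4}\left|E-\grad\log\frac{1\pm(N+\Phi)}{1\pm(N-\Phi)}\right|^{2},
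\end{align}
so that $Lu_{\pm}\geq0$ on $M$. On the boundary,
\begin{align}\label{eq:UVhor}
&V=0,\qquad\nu(V)<0,\qquad\nu(U)=0&&\text{on }\hor,\\\label{eq:UVwall}
&U=V=1,\qquad\frac{\nu(V)}{n-2}=\eta,\qquad x+\frac{2\,\nu(U)}{n-2}=\xi&&\text{on }\Sigma.
\end{align}
\end{lemma}

\begin{proof}
Write $u_{\pm}^{2}=a_{\pm}b_{\pm}$ with $a_{\pm}=1\pm(N+\Phi)$ and $b_{\pm}=1\pm(N-\Phi)$. By \eqref{eq:max}, the functions $a_{-}$ and $b_{-}$ are positive off $\Sigma$. Near $\Sigma$, each is the product of the distance to $\Sigma$ and a smooth positive function. Hence $u_{-}$ is smooth up to $\Sigma$, where $u_{-}=0$ and $\nu(u_{-})=-(n-2)\eta$. The functions $a_{+}=b_{-}+2N$ and $b_{+}=a_{-}+2N$ are positive on all of $M$, so $u_{+}$ is smooth and positive. On $\Sigma$ we have $u_{+}=2$ and $\nu(u_{+})=\nu(N)$. Since $u_{-}=U(1-V)$, this proves \eqref{eq:UVwall}.

From $u_{+}^{2}-u_{-}^{2}=4N$ we get $V=N/U^{2}$. On $\hor$, we have $u_{+}=u_{-}=U$ and $\nu(u_{\pm})=\pm\nu(N)/U$. This proves \eqref{eq:UVhor} and the bounds on $V$.

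By \eqref{eq:drift}, $\triangle a_{\pm}=E(a_{\pm})$ and $\triangle b_{\pm}=-E(b_{\pm})$. Dropping the index, we find
\begin{align*}
\frac{\triangle u}{u}=\triangle\log u+|d\log u|^{2}=\frac{1}{2}E\left(\log\frac{a}{b}\right)-\frac{1}{4}\left|d\log\frac{a}{b}\right|^{2},
\end{align*}
which is \eqref{eq:Lu}.
\end{proof}

\subsection{The positive mass theorem with corners}
Let $S$ be a compact two-sided hypersurface in the interior of a manifold. We call a Lipschitz metric \emph{scalar flat with matching corners} along $S$ if it is smooth off $S$ and up to $S$ from either side, its scalar curvature vanishes off $S$, and the outward mean curvatures of the two sides add up to zero at each point of $S$. The hypersurface $S$ may be empty or disconnected.

\begin{theorem}[Miao \cite{Miao}, Shi-Tam \cite{ST}, McFeron-Sz\'ekelyhidi \cite{MS}]\label{thm:PMT}
Let $X^{n}$ be a connected oriented manifold which is diffeomorphic, outside a compact set, to the complement of a ball in $\R^{n}$. Let $\gamma$ be a metric on $X$ which is scalar flat with matching corners and satisfies
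\begin{align}\label{eq:AF}
|\gamma_{ij}-\delta_{ij}|+|y|\,|\partial\gamma_{ij}|+|y|^{2}|\partial^{2}\gamma_{ij}|=O(|y|^{2-n})
\end{align}
in the coordinates $y$ of the end. Then the ADM mass of $\gamma$ is non-negative. If it is zero, there is a $C^{1}$ diffeomorphism $X\to\R^{n}$ that pulls back the Euclidean metric $\delta$ to $\gamma$.
\end{theorem}

In \cite[Theorems 1 and 2]{MS}, this is deduced from the positive mass theorem for smooth metrics on $X$. The corner enters that proof only through the mollification of \cite[Proposition 3.1]{Miao}, which takes place in a tubular neighborhood and applies to each component of $S$ separately. The smooth theorem is classical if $n\leq7$ \cite{SY,Schoen} or if $X$ is spin \cite{Witten}. For the remaining cases we rely on \cite{SY2,BW}. These last references are not needed for our results if $n\leq7$ or if $M$ is spin.

We will use Theorem \ref{thm:PMT} through the following form of the theorem of Shi and Tam \cite{ST}. We recall their argument, since our manifold has interior corners.

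\begin{corollary}\label{cor:ST}
Let $(Y^{n},\gamma)$ be compact, connected, oriented, and scalar flat with matching corners. Suppose that $\partial Y$ is isometric to $(\sphere,\Omega)$ and has mean curvature $H>0$. Then
\begin{align*}
\int_{\partial Y}\left(\frac{H}{n-1}-1\right)\leq0.
\end{align*}
In the case of equality, there is a $C^{1}$ isometry from $(Y,\gamma)$ onto the closed Euclidean unit ball.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.1]{ST}, there is a smooth positive solution $\phi$ on $[1,\infty)\times\sphere$ of
\begin{align*}
(n-1)\,r\,\partial_{r}\phi=\phi^{2}\triangle_{\Omega}\phi+\frac{(n-1)(n-2)}{2}(\phi-\phi^{3}),\qquad\phi(1,\cdot)=\frac{n-1}{H}.
\end{align*}
By the same theorem, the metric $\phi^{2}dr^{2}+r^{2}\Omega$ is scalar flat and satisfies \eqref{eq:AF}, and its ADM mass is a positive multiple of $\lim_{r\to\infty}\mu(r)$, where $\mu(r):=r^{n-2}\int_{\sphere}(1-\phi^{-1})$. The equation gives
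\begin{align*}
\mu'(r)=-\frac{n-2}{2}\,r^{n-3}\int_{\sphere}\frac{(\phi-1)^{2}}{\phi}\leq0.
\end{align*}
Attaching this end to $Y$ creates one more matching corner. Theorem \ref{thm:PMT} then gives $\mu(1)\geq\lim\mu\geq0$, which is the stated inequality. If $\mu(1)=0$, then $\phi\equiv1$ and the mass vanishes. The glued manifold is then Euclidean space, and the end is the exterior of a unit ball in it.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We can now prove black hole uniqueness in a cavity.

\begin{theorem}\label{thm:main}
Let $\ES$, $n\geq3$, be a spherical cavity of radius $\rho$ with wall $\Sigma$ and (possibly empty or disconnected) horizon $\hor$. Suppose that the mean curvature of $\Sigma$ is positive at some point. If $\hor=\emptyset$, then $(M^{n},g)$ is a Euclidean ball and $N$, $\Phi$ are constant. Otherwise, there are $m>|Q|$ with $r_{+}<\rho$ such that $(M^{n},g)$ is isometric to the region $\{r_{+}\leq r\leq\rho\}$ in a time slice of \eqref{RN}, with $N=\alpha\sqrt{f}$ and $\Phi=\alpha Qr^{2-n}+\mathrm{const.}$ for some $\alpha>0$. In particular, a cavity contains at most one black hole, and this black hole is round and centered.
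\end{theorem}

\begin{proof}
We normalize as in \eqref{eq:normal}. If $\hor=\emptyset$, then $\Ric=0$ by Lemma \ref{lem:max} and $x=z\geq1$ by Proposition \ref{prop:gauss}. Corollary \ref{cor:ST} then shows that $(M,g)$ is the unit ball. From now on, let $\hor\neq\emptyset$.

The argument has four steps. In Step 1, we double $M$ across $\hor$ and close one copy of the wall with a Euclidean ball. In Step 2, we make the resulting manifold scalar flat with matching corners by a conformal change that preserves the metric on the remaining wall. In Step 3, we show that the total mean curvature of this wall is now at least that of the Euclidean unit sphere. In Step 4, Corollary \ref{cor:ST} forces equality, and we recover the \RN solution from the equality case.

\subsection*{Step 1: Doubling and gluing in a cap}
Let $M_{+}$ and $M_{-}$ be two copies of $(M,g)$, with walls $\Sigma_{+}$ and $\Sigma_{-}$, and let $K$ be the closed Euclidean unit ball. Glue $M_{+}$ to $M_{-}$ by the identity of $\hor$, and glue $K$ to $M_{-}$ by an isometry $\partial K\to\Sigma_{-}$. Using Gaussian collars, we obtain a smooth, compact, connected, orientable manifold
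\begin{align*}
\widetilde{M}:=M_{+}\cup M_{-}\cup K,\qquad\partial\widetilde{M}=\Sigma_{+}.
\end{align*}
It carries a Lipschitz metric $\widetilde{g}$ which is smooth on each of the three pieces. We write a function $w$ on $\widetilde{M}$ as a triple $(w_{+},w_{-},w_{0})$, regard $w_{\pm}$ as functions on $M$ and $w_{0}$ as a function on $K$, and identify $\partial K$ with $\Sigma$. The outward unit normal of $K$ is denoted by $\nu_{0}$.

\subsection*{Step 2: Conformal transformation to a scalar flat metric with matching corners}
We claim that there is a positive continuous function $v=(v_{+},v_{-},v_{0})$ on $\widetilde{M}$, smooth on each piece, such that
\begin{align}\label{eq:v1}
&Lv_{\pm}=0\ \text{ on }M,\qquad\triangle v_{0}=0\ \text{ on }K,\qquad v_{+}=1\ \text{ on }\Sigma,\\\label{eq:v2}
&\nu(v_{+})+\nu(v_{-})=0\ \text{ on }\hor,\\\label{eq:v3}
&\nu(v_{-})+\nu_{0}(v_{0})+\frac{n-2}{2}(1+x)\,\psi=0\ \text{ on }\Sigma,
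\end{align}
where $\psi:=v_{-}|_{\Sigma}=v_{0}|_{\Sigma}$. We claim moreover that
\begin{align}\label{eq:v4}
0<\psi<1\qquad\text{and}\qquad x+\frac{2\,\nu(v_{+})}{n-2}>0\qquad\text{on }\Sigma.
\end{align}

The sign of $1+x$ is not known at this stage, so we substitute $v_{\pm}=Uw_{\pm}$ and $v_{0}=w_{0}$. Consider the quadratic form
\begin{align*}
\mathcal{Q}(w):=\sum_{\pm}\int_{M}\left(U^{2}|dw_{\pm}|^{2}+(ULU)\,w_{\pm}^{2}\right)+\int_{K}|dw_{0}|^{2}+\frac{n-2}{2}\int_{\Sigma}(1+\xi)\,w_{0}^{2}.
\end{align*}
We have $ULU\geq0$ by Lemma \ref{lem:UV} and $\xi>0$ by Proposition \ref{prop:gauss}. Hence $\mathcal{Q}$ has a unique minimizer $w$ among the functions in $W^{1,2}(\widetilde{M})$ that equal $1$ on $\Sigma_{+}$. Truncation at $0$ and $1$ does not increase $\mathcal{Q}$, so $0\leq w\leq1$. The coefficients are smooth up to the boundary of each piece. By elliptic regularity for transmission problems \cite[Chapter 4]{McLean}, so is $w$. The Euler-Lagrange equations are
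\begin{align}\label{eq:w1}
&-\diver(U^{2}\grad w_{\pm})+(ULU)\,w_{\pm}=0\ \text{ on }M,\qquad\triangle w_{0}=0\ \text{ on }K,\\\label{eq:w2}
&\nu(w_{+})+\nu(w_{-})=0\ \text{ on }\hor,\\\label{eq:w3}
&\nu(w_{-})+\nu_{0}(w_{0})+\frac{n-2}{2}(1+\xi)\,w_{0}=0\ \text{ on }\Sigma.
\end{align}
The first expression in \eqref{eq:w1} equals $UL(Uw_{\pm})$. In view of \eqref{eq:UVhor} and \eqref{eq:UVwall}, these equations are therefore equivalent to \eqref{eq:v1}--\eqref{eq:v3}.

Next we show that $w>0$. Since $w_{+}\not\equiv0$, it is positive in the interior of $M$ by the strong maximum principle. At a zero of $w_{+}$ on $\hor$, we would have $\nu(w_{+})<0$ by Hopf's lemma and $\nu(w_{-})\leq0$, contradicting \eqref{eq:w2}. Thus $w_{+}>0$ on $M$, and hence $w_{-}\not\equiv0$. The same argument with \eqref{eq:w3} gives $w_{-}>0$ on $M$, and then $w_{0}>0$ on $K$.

If $\psi=1$ at a point of $\Sigma$, then $w_{-}$ and $w_{0}$ both have a maximum there. Their outward derivatives are then non-negative, contradicting \eqref{eq:w3}. So $\psi<1$. Finally, $w_{+}\leq1$ implies $\nu(w_{+})\geq0$ on $\Sigma$, so that
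\begin{align*}
x+\frac{2\,\nu(v_{+})}{n-2}=\xi+\frac{2\,\nu(w_{+})}{n-2}>0.
\end{align*}
This proves both claims.

Now set $\widehat{g}:=v^{4/(n-2)}\,\widetilde{g}$. By \eqref{eq:conformal} and \eqref{eq:v1}, this metric is scalar flat on each piece. The corner along $\hor$ matches by \eqref{eq:v2}, because $\hor$ is totally geodesic for $g$. The corner along $\Sigma_{-}$ matches by \eqref{eq:v3}, because $\widetilde{g}$ has outward mean curvatures $(n-1)x$ and $n-1$ on its two sides. The boundary $\Sigma_{+}$ is still a unit round sphere, and its mean curvature satisfies
\begin{align}\label{eq:Hhat}
\frac{\widehat{H}}{n-1}=x+\frac{2\,\nu(v_{+})}{n-2}>0.
\end{align}
Thus $(\widetilde{M},\widehat{g}\,)$ satisfies the hypotheses of Corollary \ref{cor:ST}.

\subsection*{Step 3: Computing the total mean curvature of the wall}
Put
\begin{align*}
\mathcal{E}:=\sum_{\pm}\int_{M}\left(|dv_{\pm}|^{2}+\tfrac{1}{4}|E|^{2}v_{\pm}^{2}\right).
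\end{align*}
We multiply the equations \eqref{eq:v1} by $v$ and integrate by parts on each piece. By \eqref{eq:v2} and \eqref{eq:v3}, this gives
\begin{align*}
\mathcal{E}+\int_{K}|dv_{0}|^{2}=\int_{\Sigma}\nu(v_{+})-\frac{n-2}{2}\int_{\Sigma}(1+x)\,\psi^{2}.
\end{align*}
Together with \eqref{eq:Hhat}, we obtain
\begin{align}\label{eq:totalH}
\int_{\Sigma}\frac{\widehat{H}}{n-1}=\int_{\Sigma}\left(x+(1+x)\,\psi^{2}\right)+\frac{2}{n-2}\left(\mathcal{E}+\int_{K}|dv_{0}|^{2}\right).
\end{align}
We need a sharp lower bound for $\mathcal{E}$. It will come from Picone's identity
\begin{align}\label{eq:picone}
|d\varphi|^{2}+\tfrac{1}{4}|E|^{2}\varphi^{2}=\diver(\varphi^{2}\grad\log u)+|d\varphi-\varphi\,d\log u|^{2}+\varphi^{2}\,\frac{Lu}{u},
\end{align}
which holds for all smooth functions $\varphi$ and $u>0$.

\medskip
\noindent\emph{A family of comparison functions.} For a constant $\lambda\in[0,1]$, let
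\begin{align}\label{def:ulambda}
u_{\pm}^{\lambda}:=U(1\pm\lambda V)=\frac{1\pm\lambda}{2}\,u_{+}+\frac{1\mp\lambda}{2}\,u_{-}.
\end{align}
Then $Lu^{\lambda}_{\pm}\geq0$ by Lemma \ref{lem:UV}. Wherever $\lambda V<1$, we define the vector field
\begin{align*}
Z_{\lambda}&:=\sum_{\pm}v_{\pm}^{2}\grad\log u_{\pm}^{\lambda}\\
&\phantom{:}=(v_{+}^{2}+v_{-}^{2})\grad\log U+\left(\frac{\lambda v_{+}^{2}}{1+\lambda V}-\frac{\lambda v_{-}^{2}}{1-\lambda V}\right)\grad V
\end{align*}
and the function
\begin{align*}
P_{\lambda}:=\sum_{\pm}\left(|dv_{\pm}-v_{\pm}\,d\log u_{\pm}^{\lambda}|^{2}+v_{\pm}^{2}\,\frac{Lu_{\pm}^{\lambda}}{u_{\pm}^{\lambda}}\right)\geq0.
\end{align*}
By \eqref{eq:picone}, the integrand of $\mathcal{E}$ equals $\diver Z_{\lambda}+P_{\lambda}$ for each constant $\lambda$.

\medskip
\noindent\emph{Why $\lambda$ may be chosen point by point.} We have
\begin{align}\label{eq:dZ}
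\partial_{\lambda}Z_{\lambda}=\left(\frac{v_{+}^{2}}{(1+\lambda V)^{2}}-\frac{v_{-}^{2}}{(1-\lambda V)^{2}}\right)\grad V.
\end{align}
Define
\begin{align}\label{def:ell}
\lambda_{0}:=\frac{v_{+}-v_{-}}{V\,(v_{+}+v_{-})},\qquad\text{so that}\qquad1\pm\lambda_{0}V=\frac{2v_{\pm}}{v_{+}+v_{-}}.
\end{align}
The function $\lambda_{0}$ is smooth on $M$, because $v_{+}-v_{-}$ vanishes on $\hor$, while $V$ vanishes only on $\hor$ and has non-zero differential there. Let
\begin{align*}
\ell:=\min\{1,\max\{0,\lambda_{0}\}\},\qquad\mathcal{O}:=\{0<\lambda_{0}<1\}.
\end{align*}
Then $\ell$ is Lipschitz, and $\ell V\leq\max\{0,\lambda_{0}V\}<1$ on $M$ since $v_{-}>0$. Let $Z$ and $P$ be obtained by evaluating $Z_{\lambda}$ and $P_{\lambda}$ at $\lambda=\ell(p)$ at each point $p$. The field $Z$ is Lipschitz, and almost everywhere
\begin{align*}
\diver Z=(\diver Z_{\lambda})|_{\lambda=\ell}+d\ell\left(\partial_{\lambda}Z_{\lambda}|_{\lambda=\ell}\right).
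\end{align*}
The last term vanishes on $\mathcal{O}$ by \eqref{eq:dZ} and \eqref{def:ell}. It vanishes almost everywhere off $\mathcal{O}$, because $\ell$ attains its minimum or maximum at such points. Hence the integrand of $\mathcal{E}$ equals $\diver Z+P$ almost everywhere.

\medskip
\noindent\emph{The boundary terms.} On $\hor$, we have $\nu(U)=0$, $V=0$, and $v_{+}=v_{-}$, so $g(Z,\nu)=0$. On $\Sigma$, we have $U=V=v_{+}=1$ and $v_{-}=\psi$. There, $\lambda_{0}=(1-\psi)/(1+\psi)$ lies in $(0,1)$ by \eqref{eq:v4}, so $\Sigma\subset\mathcal{O}$. Using \eqref{def:ell}, we find
\begin{align*}
g(Z,\nu)=\nu(U)\,(1+\psi^{2})+\tfrac{1}{2}\,\nu(V)\,(1-\psi)^{2}\qquad\text{on }\Sigma.
\end{align*}
The divergence theorem and \eqref{eq:UVwall} now give
\begin{align*}
\frac{2}{n-2}\,\mathcal{E}=\int_{\Sigma}\left((\xi-x)(1+\psi^{2})+\eta\,(1-\psi)^{2}\right)+\frac{2}{n-2}\int_{M}P.
\end{align*}

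We insert this in \eqref{eq:totalH}. Since $\xi+\eta=z$, the resulting integrand on $\Sigma$ is
\begin{align*}
\xi+(1+\xi)\,\psi^{2}+\eta\,(1-\psi)^{2}&=z-2\eta\psi+(1+z)\,\psi^{2}\\
&=\frac{z+z^{2}-\eta^{2}}{1+z}+(1+z)\left(\psi-\frac{\eta}{1+z}\right)^{2}.
\end{align*}
By the Gauss equation \eqref{eq:gauss}, the first term on the last line equals $1+e/(1+z)$. We have arrived at the identity
\begin{align}\label{eq:key}
\begin{aligned}
\int_{\Sigma}\left(\frac{\widehat{H}}{n-1}-1\right)&=\int_{\Sigma}\frac{e}{1+z}+\int_{\Sigma}(1+z)\left(\psi-\frac{\eta}{1+z}\right)^{2}\\
&\quad+\frac{2}{n-2}\left(\int_{M}P+\int_{K}|dv_{0}|^{2}\right).
\end{aligned}
\end{align}
Every term on the right is non-negative.

\subsection*{Step 4: Positive mass rigidity and identification of the solution}
By Corollary \ref{cor:ST}, the left side of \eqref{eq:key} is non-positive. Hence all terms in \eqref{eq:key} vanish, and $(\widetilde{M},\widehat{g}\,)$ is isometric to the Euclidean unit ball.

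In particular, $e=0$, the function $\psi$ is constant, and $\eta=\psi\,(1+z)$. Equation \eqref{eq:gauss} then gives $z-1=\psi^{2}(1+z)$. So $z$ and $\eta$ are constant, and $\eta>0$.

\medskip
\noindent\emph{The conformal factor.} On the open set $\mathcal{O}$, the function $\ell=\lambda_{0}$ is smooth and $P=0$. The vanishing of the gradient terms in $P$ gives
\begin{align*}
d\log\frac{v_{+}}{v_{-}}=\frac{2\lambda_{0}\,dV}{1-\lambda_{0}^{2}V^{2}}.
\end{align*}
On the other hand, differentiating $v_{+}/v_{-}=(1+\lambda_{0}V)/(1-\lambda_{0}V)$ gives the same formula with $\lambda_{0}\,dV+V\,d\lambda_{0}$ in place of $\lambda_{0}\,dV$. Hence $d\lambda_{0}=0$ on $\mathcal{O}$. The component of $\mathcal{O}$ containing $\Sigma$ is therefore closed as well as open, and so it is all of $M$. Thus $\lambda_{0}$ is a constant $\lambda\in(0,1)$. From $P=0$ and \eqref{def:ulambda}, we conclude that
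\begin{align}\label{eq:equality}
v_{\pm}=c\,U(1\pm\lambda V)\qquad\text{and}\qquad Lu_{+}=Lu_{-}=0
\end{align}
for a constant $c>0$.

\medskip
\noindent\emph{Spherical symmetry.} The isometry above identifies $(M,v_{+}^{4/(n-2)}g)$ with a compact connected domain $D\subset\{|y|\leq1\}$ in $\R^{n}$, and $\Sigma$ with the unit sphere. It is $C^{1}$ up to the boundary and, being an isometry of smooth metrics, smooth in the interior. Consider
\begin{align*}
\omega:=\frac{v_{-}}{v_{+}}=\frac{1-\lambda V}{1+\lambda V}.
\end{align*}
Since $Lv_{\pm}=0$, we have $\diver(v_{+}^{2}\grad\omega)=0$, which says that $\omega$ is a Euclidean harmonic function on $D$. On the unit sphere, $\omega$ is constant. Its normal derivative there is a non-zero constant, because $\nu(V)=(n-2)\eta$. So $\omega$ has the same Cauchy data as $c_{1}+c_{2}|y|^{2-n}$ for suitable $c_{1}$ and $c_{2}\neq0$. The difference of these two functions, extended by zero across the unit sphere, is weakly harmonic. By analyticity, it vanishes on $D\setminus\{0\}$. As $\omega$ is bounded, $0\notin D$.

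Since $\omega=1$ on $\hor$, the closed hypersurface $\hor$ is contained in a single sphere centered at the origin, and hence equals that sphere. Thus $D$ is a concentric annulus and $V$ is a function of $|y|$.

Let $a_{\pm}$ and $b_{\pm}$ be as in the proof of Lemma \ref{lem:UV}. By \eqref{eq:Lu} and \eqref{eq:equality}, both $\log(a_{+}/b_{+})$ and $\log(a_{-}/b_{-})$ have gradient $E$. In the interior, the positive functions $a_{+}/a_{-}$ and $b_{+}/b_{-}$ therefore have constant quotient. Their product is
\begin{align*}
\frac{u_{+}^{2}}{u_{-}^{2}}=\left(\frac{1+V}{1-V}\right)^{2}.
\end{align*}
Hence each of them is a function of $V$, and so are $N+\Phi$ and $N-\Phi$. It follows that $N$, $\Phi$, $U$, and $v_{+}$ are radial. So is the metric $g=v_{+}^{-4/(n-2)}\delta$.

\medskip
\noindent\emph{Integrating the radial equations.} Write $g=ds^{2}+r(s)^{2}\Omega$, where $s$ is the distance from $\hor$, and let a dot denote $d/ds$. By \eqref{eq:EM1}, we have $E=-(n-2)Qr^{1-n}\partial_{s}$ for a constant $Q$. The derivation of \eqref{eq:ricnn} applies to each sphere $\{s=\mathrm{const.}\}$ and gives $N\ddot{r}=\dot{N}\dot{r}$. Hence
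\begin{align}\label{eq:kappa}
\dot{r}=\kappa N
\end{align}
for a constant $\kappa$. Evaluating on $\Sigma$ shows that $\kappa=x$, which is positive by hypothesis. We may thus use $r$ as a coordinate in the interior. The formula for the scalar curvature reads
\begin{align*}
\frac{n-1}{r^{n-1}}\,\frac{d}{dr}\left(r^{n-2}(1-\dot{r}^{2})\right)=(n-1)(n-2)\,Q^{2}r^{2-2n}.
\end{align*}
It integrates to $\dot{r}^{2}=f(r)$, with $f$ as in \eqref{RN} for some $m\in\R$. Consequently,
\begin{align*}
g=f^{-1}dr^{2}+r^{2}\Omega,\qquad N=\kappa^{-1}\sqrt{f},\qquad\Phi=\kappa^{-1}Qr^{2-n}+\mathrm{const.}
\end{align*}
At the horizon radius $r_{0}=r(0)$, we have $f(r_{0})=0$ and $f'(r_{0})=2\kappa\dot{N}(0)>0$. So the polynomial $1-2m\theta+Q^{2}\theta^{2}$ has a root with negative slope at $\theta=r_{0}^{2-n}>0$. This forces $m>|Q|$ and $r_{0}=r_{+}$. Undoing the normalization \eqref{eq:normal} finishes the proof.
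\end{proof}

\section{The static saddle points of the canonical ensemble}\label{sec:york}
In the canonical ensemble at inverse temperature $\beta$, the saddle points of the gravitational action are the compact Ricci-flat Riemannian manifolds with boundary $\mathbb{S}^{1}_{\beta}\times\sphere_{\rho}$, see \cite{York,AG}. We call such a filling \emph{static} if it arises from
\begin{align*}
\left((\R/\beta\Z)\times M^{n},\ N^{2}d\tau^{2}+g\right)
\end{align*}
by collapsing the circles over $\hor$. Here $(M^{n},g)$ is compact, connected, and oriented, $\partial M$ is the disjoint union of $\Sigma=\sphere_{\rho}$ and $\hor$, and $N$ is a smooth non-negative function with zero set $\hor$ and $N|_{\Sigma}=1$. The simplest example is \emph{hot flat space}, the product of $\mathbb{S}^{1}_{\beta}$ with a Euclidean ball. The count below is known among spherically symmetric fillings \cite{York,AG}. What is new is that it covers all static ones with the stated sign of the mean curvature.

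\begin{theorem}\label{thm:york}
Every static Ricci-flat filling of $\mathbb{S}^{1}_{\beta}\times\sphere_{\rho}$ whose boundary has positive mean curvature at some point is hot flat space or a region of a Riemannian Schwarzschild manifold bounded by a level set of $r$. There are exactly three such fillings if $\beta<\beta_{*}$, two if $\beta=\beta_{*}$, and one if $\beta>\beta_{*}$.
\end{theorem}

\begin{proof}
By scaling, we may take $\rho=1$. Ricci-flatness is equivalent to \eqref{eq:EM1}--\eqref{eq:EM3} with $\Phi=0$, so $(M,g,N,0)$ is a spherical cavity. The boundary of the filling has mean curvature $H+\nu(N)$. Since $\nu(N)\geq0$, we have $(n-1)z\geq H+\nu(N)$, so $z>0$ at some point. Proposition \ref{prop:gauss} gives $\xi>0$, and $\xi=H/(n-1)$ in vacuum. Theorem \ref{thm:main} therefore applies, with $Q=0$.

If $\hor=\emptyset$, we obtain hot flat space. Otherwise $N=\sqrt{f/f(1)}$, and the filling is smooth along $\hor$ exactly when $\beta\,|dN|=2\pi$ there. This condition reads
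\begin{align*}
\beta=\frac{4\pi r_{+}}{n-2}\sqrt{1-r_{+}^{n-2}}.
\end{align*}
As a function of $r_{+}\in(0,1)$, the right side increases strictly from $0$ to its maximum $\beta_{*}$ at $r_{+}^{n-2}=2/n$, and then decreases strictly to $0$. All of the resulting fillings have positive boundary mean curvature, and the count follows.
\end{proof}

The two black hole fillings merge when $\rho^{n-2}=nm$, that is, when the wall is the photon sphere.

\appendix
\section{The role of the hypotheses}\label{app:sharp}
Some sign condition on the wall is necessary. Remove a small round ball from a flat torus and take $N\equiv1$, $\Phi\equiv0$. The result is a spherical cavity with $H<0$ which is not spherically symmetric.

The condition can, however, be weakened. Up to \eqref{eq:kappa}, the proof of Theorem \ref{thm:main} uses it only through Proposition \ref{prop:gauss}. Spherical symmetry therefore holds as soon as $z>0$ at one point of the wall. The constant $\kappa$ may then have any sign. If $\kappa=0$, then $r\equiv1$, $Q^{2}=1$, and $N$ is a multiple of $\sinh((n-2)s)$, which is the Bertotti-Robinson solution. If $\kappa<0$, then $f'(r_{0})<0$, and the cavity lies in the static region behind the inner horizon of a \RN spacetime. We make no claim about cavities with $z<0$.

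By Lemma \ref{lem:max}, the horizons in Definition \ref{def:cavity} are automatically non-degenerate. A degenerate horizon would appear as a cylindrical end of $M$, and uniqueness fails if such ends are allowed. Let $G>0$ be the Dirichlet Green's function of the Euclidean unit ball $K$. Choose any distinct interior points $p_{1},\dots,p_{k}$ and any $\mu_{1},\dots,\mu_{k}>0$, and set
\begin{align*}
W:=1+\sum_{i=1}^{k}\mu_{i}\,G(\cdot,p_{i}),\qquad g:=W^{\frac{2}{n-2}}\,\delta,\qquad N=\Phi:=W^{-1}
\end{align*}
on $K\setminus\{p_{1},\dots,p_{k}\}$. Since $W$ is harmonic, this is a Majumdar-Papapetrou solution of \eqref{eq:EM1}--\eqref{eq:EM3}, with one cylindrical end at each $p_{i}$. On $\partial K$ we have $W=1$, so the wall is round and equipotential. Its mean curvature is positive when the $\mu_{i}$ are small. Thus any number of extremal black holes can rest at arbitrary positions inside a spherical wall, whereas Theorem \ref{thm:main} allows only one non-degenerate black hole, at the center.

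\end{document}
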